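\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\xt}{\langle t\rangle}
\newcommand{\DD}{\langle D\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Decay for the magnetic wave equation]
{A short proof of the decay estimates for the wave equation
with a magnetic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of D'Ancona and Fanelli on
the $t^{-1}$ decay of solutions to
\begin{equation*}
  u_{tt}-(\nabla+iA(x))^{2}u+B(x)u=0
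\end{equation*}
on $\R_t\times\R^3$, for small singular potentials $A,B$. The proof is a
contraction argument in a single space-time $L^2$ space, and needs no
limiting absorption principle. It yields the bound
\begin{equation*}
  |u(t,x)|\leq\frac{C}{1+|t|+|x|}\,
  \|\xx^{3/2+\delta}u_t(0)\|_{H^{1+\epsilon}},\qquad u(0)=0,
\end{equation*}
with one derivative fewer than in the original theorem and no additional
regularity of the potentials. The corresponding estimate for the massless
Dirac system is obtained as an application.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Free waves in three space dimensions decay uniformly like $t^{-1}$, and it
is a classical problem to find the perturbations which preserve this rate.
Potentials of order zero are by now well understood; see \cite{BS},
\cite{GV}, \cite{DP}, \cite{BG} and the survey \cite{Schlag}. First order
terms are harder, because the retarded potential does not gain a
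derivative in the uniform norm. Small magnetic potentials of Schwartz
class were considered in \cite{CS}, and small singular ones by D'Ancona
and Fanelli \cite{DF}. Later works deal with radial solutions
\cite{Catania}, with the high frequencies for large bounded potentials
having some radial regularity \cite{CCV}, and with magnetic potentials
having four derivatives \cite{BK}. None of them contains the theorem of
\cite{DF}, and we are not aware of a second proof of it.

The purpose of this paper is to give a short one. We consider the Cauchy
problem
\begin{equation}\label{eq.wave}
  u_{tt}+Hu=0,\qquad u(0,x)=0,\qquad u_t(0,x)=g(x)
\end{equation}
on $\R\times\R^3$, where
\begin{equation*}
  H=-(\nabla+iA(x))^2+B(x),\qquad A:\R^3\to\R^3,\quad B:\R^3\to\R,
\end{equation*}
is defined by its quadratic form (see Section \ref{sec.self}). For
$g\in L^2$ the finite energy solution is
\begin{equation*}
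  u(t)=S(t)g,\qquad S(t)=\frac{\sin(t\sqrt H)}{\sqrt H}.
\end{equation*}

Some notation is needed for the statement. We write
\begin{equation*}
  \xx=(1+|x|^2)^{1/2},\qquad w_\beta(x)=|x|(1+|\log|x||)^\beta .
\end{equation*}
Given an even $\psi\in C_0^\infty(\R)$, equal to $1$ on $[-1,1]$ and
supported in $[-2,2]$, we set $\varphi_0=\psi$ and
$\varphi_j(r)=\psi(2^{-j}r)-\psi(2^{1-j}r)$ for $j\geq1$. Pointwise
estimates are meant for every $t$ and almost every $x$.

\begin{theorem}\label{th.1}
Let $\beta>1$, and suppose that
\begin{equation}\label{eq.hyp}
  |A|\leq\frac{C_0}{\xx w_\beta},\qquad
  |\dive A|+|B|\leq\frac{C_0}{|x|w_\beta}
\end{equation}
with $C_0$ small enough. Then the solution of \eqref{eq.wave} satisfies
\begin{equation}\label{eq.dyadic}
  |u(t,x)|\leq\frac{C}{1+|t|+|x|}\sum_{j\geq0}2^{j}
  \|\xx w_\beta^{1/2}\varphi_j(\sqrt H)g\|_{L^2}
\end{equation}
and, for all $\delta,\epsilon>0$,
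\begin{equation}\label{eq.sobolev}
  |u(t,x)|\leq\frac{C}{1+|t|+|x|}\|\xx^{3/2+\delta}g\|_{H^{1+\epsilon}}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem.compare}
This contains the main result of \cite{DF} (Theorem 1.1 there). In that
theorem the decay factor is $1/t$, estimate \eqref{eq.dyadic} has $2^{2j}$
in place of $2^j$, and \eqref{eq.sobolev} has $H^{2+\epsilon}$ in place of
$H^{1+\epsilon}$ and requires in addition
$\DD^{1+\epsilon}A,\ \DD^{\epsilon}B\in L^\infty$. A loss of only one
derivative was conjectured in \cite[Remark 1.1]{DF}. At high frequencies,
and for a different class of potentials, a weighted estimate with the same
loss as \eqref{eq.sobolev} is in \cite[Theorem 1.4]{CCV}.
\end{remark}

\begin{remark}\label{rem.method}
The proof in \cite{DF} starts from the resolvent estimates of \cite{BRV},
establishes a limiting absorption principle for $H$, estimates the
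derivative of the perturbed resolvent by means of Lorentz spaces, and
integrates by parts in the spectral formula, with a separate argument at
zero energy. The Sobolev estimate needs also complex interpolation and the
Kato--Ponce inequality. None of these steps occurs below.

We keep the Neumann series of \cite{DF}, but we sum it in a space-time
$L^2$ space whose weight already contains the decay factor
$m=1+|t|+|x|$. This is possible because of the strong Huygens principle:
a point $(s,y)$ influences $(t,x)$ only if $m(t,x)\leq(1+2|x|)m(s,y)$.
Hence $m$ can be inserted in the free local energy estimate at the cost of
a factor $1+2|x|$, which is exactly what the decay of $A$ allows. Apart
from this, we use only the spectral theorem, Plancherel's theorem and the
inequalities of Hardy and Sobolev.
\end{remark}

\begin{remark}\label{rem.credit}
Several ingredients are borrowed. The reduction of the local energy
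estimate to one space variable is due to Agmon \cite{Agmon}; see also
\cite{KPV}. The use of Huygens' principle in weighted $L^2$ estimates is
familiar from \cite{KSS}, and integration over level sets is a standard
way to put monotone weights into a causal estimate. Norms of type
$L^\infty_xL^2_t$ were exploited for the wave equation with a potential by
Beceanu and Goldberg \cite{BG}. Contractions with space-time weights go
back to John \cite{John}, and were applied in $L^\infty$ to small electric
potentials in \cite{ST} and \cite{Szpak}.
\end{remark}

As in \cite{DF}, the result carries over to the massless Dirac system by
squaring. Let $\D=-i\sum_{k=1}^3\alpha_k\partial_k$, where the $\alpha_k$
are hermitian $4\times4$ matrices with
$\alpha_k\alpha_l+\alpha_l\alpha_k=2\delta_{kl}I_4$.

\begin{theorem}\label{th.2}
Let $\beta>1$, and let $V(x)$ be a hermitian $4\times4$ matrix such that
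\begin{equation}\label{eq.hypV}
  |V|\leq\frac{C_0}{\xx w_\beta},\qquad
  |\nabla V|\leq\frac{C_0}{|x|w_\beta}
\end{equation}
with $C_0$ small enough. Then for $f\in L^2$ the function
$u=e^{-it(\D+V)}f$ satisfies
\begin{equation}\label{eq.dirac1}
  |u(t,x)|\leq\frac{C}{1+|t|+|x|}\sum_{j\geq0}2^{3j}
  \|\xx w_\beta^{1/2}\varphi_j(\D+V)f\|_{L^2}.
\end{equation}
If moreover $V\in W^{2,\infty}$, then for all $\delta>0$
\begin{equation}\label{eq.dirac2}
  |u(t,x)|\leq\frac{C}{1+|t|+|x|}\|\xx^{3/2+\delta}f\|_{H^3}.
\end{equation}
\end{theorem}

This contains Theorem 1.2 of \cite{DF}. We do not consider Theorem 1.3 of
that paper, a separate result on Dirac potentials with no derivatives. The
proof of Theorem \ref{th.1} is complete at the end of Section
\ref{sec.th1}.

\section{The self-adjointness of the perturbed operator}\label{sec.self}

From now on $\|\cdot\|$ is the $L^2$ norm in all the variables present. It
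is convenient to replace $w_\beta$ with the increasing function
\begin{equation*}
  w(r)=r(\beta+|\log r|)^\beta,\qquad r>0 .
\end{equation*}
We write $w$ also for $w(|x|)$, so that
$w_\beta\leq w\leq\beta^\beta w_\beta$, and we set $\rho=\xx w^{1/2}$.
Since $\beta>1$, the constant $K=\int_0^\infty dr/w(r)$ is finite.
Monotonicity gives
\begin{equation}\label{eq.w}
  \frac1{w(r)}\leq\frac Kr,\qquad\qquad
  \int_{\R^3}\frac{dy}{|x-y|^2w(|y|)}\leq8\pi K\quad\text{for all }x .
\end{equation}
Indeed, $r/w(r)\leq\int_0^r ds/w(s)$, while the integrand above is at most
$1/(r^2w(r))$ with $r=\min\{|y|,|x-y|\}$. By Hardy's inequality
$\||x|^{-1}f\|\leq2\|\nabla f\|$ and duality, we deduce
\begin{equation}\label{eq.hardy}
  \|w^{-1/2}f\|\leq C\|f\|_{H^1},\qquad
  \|f\|_{H^{-1}}\leq C\|w^{1/2}f\|.
\end{equation}

Expanding the square, we have $H=-\Delta+W$ with
\begin{equation*}
  W=a\cdot\nabla+b,\qquad a=-2iA,\qquad b=-i\dive A+|A|^2+B .
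\end{equation*}
By \eqref{eq.hyp} and \eqref{eq.w},
\begin{equation}\label{eq.ab}
  |a|\leq\frac{\kappa}{(1+2|x|)w},\qquad |b|\leq\frac{\kappa}{|x|w},
\end{equation}
where $\kappa\to0$ as $C_0\to0$. Hence
$|(Wf,h)|\leq C\kappa\|\nabla f\|\,\|\nabla h\|$, again by Hardy's
inequality. For small $\kappa$ the symmetric form
$(\nabla f,\nabla h)+(Wf,h)$ is thus closed and nonnegative on $H^1$, and
$H$ is the associated self-adjoint operator \cite[Theorem VIII.15]{RS}. It
extends to the map $-\Delta+W:H^1\to H^{-1}$, and the norm
$\|(1+H)^{\pm1/2}f\|$ is equivalent to $\|f\|_{H^{\pm1}}$. By the spectral
theorem, if $\Re z>0$ then $z^2+H:H^1\to H^{-1}$ is invertible, and
\begin{equation}\label{eq.laplace}
  \|S(s)g\|\leq C(1+|s|)\|g\|_{H^{-1}},\qquad
  (z^2+H)^{-1}g=\int_0^\infty e^{-zs}S(s)g\,ds .
\end{equation}
In the sequel we use only \eqref{eq.ab} and the symmetry of the form, so
that the coefficients $a_k,b$ may also be matrices.

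\section{Estimates for the retarded potential}\label{sec.ret}

Let $m(t,x)=1+|t|+|x|$, and let $X$ be the space of functions on
$\R\times\R^3$ with norm
\begin{equation*}
  \|F\|_X=\|mw^{1/2}F\| .
\end{equation*}
For $\gamma>0$ consider the damped retarded potential
\begin{equation}\label{eq.E}
  EF(t,x)=\frac1{4\pi}\int_{\R^3}\frac{e^{-\gamma|x-y|}}{|x-y|}
  F(t-|x-y|,y)\,dy .
\end{equation}
No constant below depends on $\gamma$. Write
$\widehat F(\tau)=\int e^{-it\tau}F(t)\,dt$. Since
$e^{-z|x|}/(4\pi|x|)$ is the convolution kernel of $(z^2-\Delta)^{-1}$, we
have
\begin{equation}\label{eq.Ehat}
  \widehat{EF}(\tau)=(z^2-\Delta)^{-1}\widehat F(\tau),\qquad
  z=\gamma+i\tau .
\end{equation}
This holds for every $F\in X$ and almost every $\tau$: the next proof
shows that \eqref{eq.E} converges absolutely in $L^2_t$, and
$\widehat F(\tau)\in H^{-1}$ by \eqref{eq.hardy}.

\begin{lemma}\label{lem.E}
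For all $F\in X$ we have
\begin{gather}
  \sup_x\|(mEF)(\cdot,x)\|_{L^2_t}\leq C\|F\|_X,\label{eq.E0}\\
  \Big\|\frac{m}{1+2|x|}\,w^{-1/2}\nabla EF\Big\|\leq C\|F\|_X .
  \label{eq.E1}
\end{gather}
\end{lemma}

\begin{proof}
On the cone $s=t-|x-y|$, the triangle inequality gives
\begin{equation}\label{eq.cone}
  m(t,x)\leq m(s,y)+2\min\{|x-y|,|x|\}.
\end{equation}
Each term in the minimum leads to one of the two estimates.

Using the first term and $m(s,y)\geq|y|$, we get
\begin{equation*}
  |(mEF)(t,x)|\leq\frac1{4\pi}\int
  \Big(\frac1{|x-y|}+\frac2{|y|}\Big)|(mF)(t-|x-y|,y)|\,dy .
\end{equation*}
Take the $L^2_t$ norm inside the integral, where the shift in time
disappears. Then \eqref{eq.E0} follows from the Cauchy--Schwarz inequality
in $y$ and from \eqref{eq.w}, used at $x$ and at $0$.

We next prove the local energy estimate
\begin{equation}\label{eq.LE}
  \|w^{-1/2}\partial_kEF\|\leq K\|w^{1/2}F\|,\qquad k=1,2,3 .
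\end{equation}
By density and \eqref{eq.E0} we can take $F\in C_0^\infty$, and by
symmetry $k=1$. Write $x=(x_1,x')$. After a Fourier transform in $(t,x')$,
the operator $E$ becomes convolution in $x_1$ with
\begin{equation*}
  \frac{e^{-\mu|x_1|}}{2\mu},\qquad \mu=\sqrt{z^2+|\xi'|^2},\quad\Re\mu>0 .
\end{equation*}
The derivative of this kernel has modulus at most $1/2$. By Plancherel,
Minkowski and Cauchy--Schwarz, for every $x_1$ we have
\begin{equation*}
  \|\partial_1EF(\cdot,x_1,\cdot)\|_{L^2_{t,x'}}
  \leq\frac12\int_\R\|F(\cdot,y_1,\cdot)\|_{L^2_{t,y'}}\,dy_1
  \leq\sqrt{K/2}\;\|w(|y_1|)^{1/2}F\| .
\end{equation*}
Square, divide by $w(|x_1|)$ and integrate in $x_1$. Since
$w(|x_1|)\leq w(|x|)$, this gives \eqref{eq.LE}.

Finally, let $p=m/(1+2|x|)$. Using the second term in \eqref{eq.cone} and
$m\geq1$, we see that $p(t,x)\leq m(s,y)$ on the cone. Therefore
$EF=E(1_{\{m>\lambda\}}F)$ on the open set $\{p>\lambda\}$, and
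\eqref{eq.LE} implies
\begin{equation*}
  \iint_{\{p>\lambda\}}w^{-1}|\nabla EF|^2\,dt\,dx
  \leq3K^2\iint_{\{m>\lambda\}}w|F|^2\,dt\,dx .
\end{equation*}
Multiplying by $2\lambda$ and integrating over $\lambda>0$, we obtain
\eqref{eq.E1}.
\end{proof}

\begin{corollary}\label{cor.inv}
If $\kappa$ is small enough, $I+WE$ is invertible on $X$ and its inverse
has norm at most $2$, for every $\gamma>0$.
\end{corollary}

\begin{proof}
By \eqref{eq.ab}, \eqref{eq.w} and the lemma,
\begin{align*}
  \|WEF\|_X&\leq\kappa\Big\|\frac{m}{1+2|x|}\,w^{-1/2}\nabla EF\Big\|
  +\kappa\,\||x|^{-1}w^{-1/2}\|_{L^2(\R^3)}\,\sup_x\|mEF\|_{L^2_t}\\
  &\leq C\kappa\|F\|_X ,
\end{align*}
and we can sum the Neumann series when $C\kappa\leq1/2$.
\end{proof}

\section{Proof of Theorem \ref{th.1}}\label{sec.th1}

Both estimates will follow from a bound for time averages of the solution.

\begin{proposition}\label{prop.av}
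Let $\eta$ be a Lipschitz function on $\R$ such that $\eta$ and $\eta'$
decay faster than any power. If $\rho g\in L^2$, then for all $t$
\begin{equation}\label{eq.av}
  \Big\|m(t,\cdot)\int_\R\eta(t-s)S(s)g\,ds\Big\|_{L^\infty}
  \leq C\|\xt\eta\|^{1/2}\|\xt\eta'\|^{1/2}\|\rho g\| .
\end{equation}
\end{proposition}

\begin{proof}
Note that $g\in H^{-1}$ by \eqref{eq.hardy}. For $\gamma>0$ set
\begin{equation*}
  v(t)=\int_0^\infty e^{-\gamma s}\eta(t-s)S(s)g\,ds .
\end{equation*}
By \eqref{eq.laplace}, $v\in H^1(\R;L^2)$ and
$\widehat v(\tau)=\widehat\eta(\tau)(z^2+H)^{-1}g$, with $z=\gamma+i\tau$.

Since $m\leq C\xt\xx$, Corollary \ref{cor.inv} provides $F\in X$ such that
\begin{equation*}
  F+WEF=\eta(t)g(x),\qquad \|F\|_X\leq C\|\xt\eta\|\,\|\rho g\| .
\end{equation*}
Take the Fourier transform in $t$ of this equation. By \eqref{eq.Ehat},
for almost every $\tau$ the function $h=\widehat{EF}(\tau)$ belongs to
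$H^1$ and satisfies $(z^2-\Delta)h+Wh=\widehat\eta(\tau)g$. Hence
$h=\widehat v(\tau)$, that is, $v=EF$. Now \eqref{eq.E0}, and the same
argument with $\eta'$ in place of $\eta$, give
\begin{equation*}
  \|mv\|_{L^\infty_xL^2_t}\leq C\|\xt\eta\|\,\|\rho g\|,\qquad
  \|mv_t\|_{L^\infty_xL^2_t}\leq C\|\xt\eta'\|\,\|\rho g\| .
\end{equation*}
For $t\geq0$, since $m$ increases with $|t|$, we have
\begin{equation*}
  m(t,x)^2|v(t,x)|^2\leq2\int_t^\infty m(s,x)^2|v(s,x)|\,|v_s(s,x)|\,ds,
\end{equation*}
and for $t\leq0$ we integrate over $(-\infty,t)$ instead. Thus $m|v|$ is
bounded by the right hand side of \eqref{eq.av}.

As $\gamma\to0$, $v(t)$ converges in $L^2$ to
$\int_0^\infty\eta(t-s)S(s)g\,ds$ by \eqref{eq.laplace} and dominated
convergence, so this integral obeys the same bound. Since $S(-s)=-S(s)$,
the integral over $s<0$ is reduced to it by replacing $t$ with $-t$ and
$\eta$ with $\eta(-\,\cdot)$.
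\end{proof}

If $\eta$ is even, the integral in \eqref{eq.av} is equal to
$S(t)\widehat\eta(\sqrt H)g$. Applying the proposition to $N\eta(Nt)$, we
find
\begin{equation}\label{eq.mult}
  \|mS(t)\widehat\eta(\sqrt H/N)g\|_{L^\infty}\leq C_\eta N\|\rho g\|,
  \qquad N\geq1 .
\end{equation}
It remains to make two choices of $\eta$.

\begin{proof}[Proof of \eqref{eq.dyadic}]
Let $\widehat\eta\in C_0^\infty$ be even and equal to $1$ on $[-2,2]$. The
function $g_j=\varphi_j(\sqrt H)g$ satisfies
$\widehat\eta(2^{-j}\sqrt H)g_j=g_j$, so that \eqref{eq.mult} gives
\begin{equation*}
  \|mS(t)g_j\|_{L^\infty}\leq C2^j\|\rho g_j\| .
\end{equation*}
Since $u(t)=\sum_jS(t)g_j$ in $L^2$, it suffices to sum over $j$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.sobolev}]
Let $\sigma=3/2+\delta$, so that $\rho\leq C\xx^\sigma$, and suppose first
that $\xx^\sigma g\in H^2$. By \eqref{eq.ab}, \eqref{eq.w},
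\eqref{eq.hardy} and the embedding $H^2\subset L^\infty$,
\begin{equation*}
  \|\rho Hg\|\leq\|\rho\Delta g\|+C\|w^{-1/2}\nabla g\|
  +C\||x|^{-1}w^{-1/2}\|\,\|\xx g\|_{L^\infty}
  \leq C\|\xx^\sigma g\|_{H^2}.
\end{equation*}
Choose $\eta(t)=e^{-|t|}/2$. Then
$\widehat\eta(\lambda)=(1+\lambda^2)^{-1}$, and \eqref{eq.mult} applied to
$g+N^{-2}Hg$ gives
\begin{equation}\label{eq.N}
  \|mS(t)g\|_{L^\infty}\leq
  C\big(N\|\xx^\sigma g\|+N^{-1}\|\xx^\sigma g\|_{H^2}\big).
\end{equation}
The case $N=1$ already implies the Sobolev estimate of \cite{DF}. If only
$f=\xx^\sigma g\in H^{1+\epsilon}$, we put
$f_j=\varphi_j(\sqrt{-\Delta})f$ and apply \eqref{eq.N} to
$\xx^{-\sigma}f_j$ with $N=2^j$. Summing, we obtain
\begin{equation*}
  \|mS(t)g\|_{L^\infty}\leq C\sum_{j\geq0}2^j\|f_j\|
  \leq C\|f\|_{H^{1+\epsilon}}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{rem.cos}
Data of the form $u(0)=f$, $u_t(0)=0$ are treated in the same way. With
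$\eta$ as in the proof of \eqref{eq.dyadic}, apply Proposition
\ref{prop.av} to the derivative of $2^j\eta(2^jt)$. This gives
\begin{equation}\label{eq.cos}
  \|m\cos(t\sqrt H)f_j\|_{L^\infty}\leq C2^{2j}\|\rho f_j\|,\qquad
  f_j=\varphi_j(\sqrt H)f .
\end{equation}
\end{remark}

\section{Proof of Theorem \ref{th.2}}\label{sec.th2}

By Hardy's inequality $\|Vf\|\leq CC_0\|\D f\|$, hence $P=\D+V$ is
self-adjoint on $H^1$. Its square $H=P^2$ has the form considered in
Section \ref{sec.self}, with
\begin{equation*}
  a_k=-i(\alpha_kV+V\alpha_k),\qquad
  b=V^2-i\sum_k\alpha_k\partial_kV,
\end{equation*}
and \eqref{eq.ab} follows from \eqref{eq.hypV}. Let
$f_j=\varphi_j(P)f=\varphi_j(\sqrt H)f$. Since
$e^{-itP}=\cos(t\sqrt H)-iS(t)P$, estimates \eqref{eq.mult} and
\eqref{eq.cos} give
\begin{equation}\label{eq.Pj}
  \|me^{-itP}f_j\|_{L^\infty}\leq
  C\big(2^{2j}\|\rho f_j\|+2^j\|\rho Pf_j\|\big).
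\end{equation}

To handle the last term, regard $\rho$ as an increasing function of $|x|$
and let $\rho_1=\rho(1+|x|)$, which is comparable to $1+\rho$. We claim
that for $\chi\in C_0^\infty(\R)$
\begin{equation}\label{eq.chi}
  \|\rho_1\chi(2^{-j}P)h\|\leq C_\chi\|\rho_1h\|,\qquad j\geq0 .
\end{equation}
This is the usual consequence of finite propagation speed. For $h\in H^1$,
the function $v=e^{-itP}h$ satisfies $\partial_t|v|^2+\dive J=0$, where
$J_k=v^*\alpha_kv$ and $|J|\leq|v|^2$. Hence, for $s,M>0$, the integral
\begin{equation*}
  \int\min\{\rho(1+|x|+s-t),M\}^2\,|v(t,x)|^2\,dx
\end{equation*}
is nonincreasing in $t\in[0,s]$. This extends to $h\in L^2$ by density.
Letting $M\to\infty$, and arguing in the same way for negative times, we
get
\begin{equation*}
  \|\rho_1e^{-isP}h\|\leq\|\rho(1+|x|+|s|)h\|
  \leq C\langle s\rangle^2\|\rho_1h\| .
\end{equation*}
The claim now follows from the formula
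$\chi(2^{-j}P)=\frac1{2\pi}\int\widehat\chi(s)e^{i2^{-j}sP}ds$.

If $\chi(\lambda)=\lambda$ on $[-2,2]$, then
$Pf_j=2^j\chi(2^{-j}P)f_j$, and \eqref{eq.Pj}, \eqref{eq.chi} imply
\begin{equation}\label{eq.P1}
  \|me^{-itP}f\|_{L^\infty}\leq C\sum_{j\geq0}2^{2j}\|\rho_1f_j\| .
\end{equation}
By spectral localization and \eqref{eq.hardy} we have
$\|f_j\|\leq C2^j\|f_j\|_{H^{-1}}\leq C2^j\|\rho f_j\|$. Thus
$\|\rho_1f_j\|\leq C2^j\|\rho f_j\|$, and \eqref{eq.dirac1} is proved.

Finally, let $V\in W^{2,\infty}$ and $\xx^{3/2+\delta}f\in H^3$. We use
\eqref{eq.chi} with $\chi=\psi$ for $j=0$, and with
$\chi(\lambda)=\lambda^{-3}(\psi(\lambda)-\psi(2\lambda))$ for $j\geq1$,
in which case $f_j=2^{-3j}\chi(2^{-j}P)P^3f$. The sum in \eqref{eq.P1} is
then at most
\begin{equation*}
  C\big(\|\rho_1f\|+\|\rho_1P^3f\|\big)\leq C\|\xx^{3/2+\delta}f\|_{H^3},
\end{equation*}
which proves \eqref{eq.dirac2}.

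\end{document}
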